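\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IC}{\mathbb C}
\newcommand{\ptwo}{\mathbb P^2}
\DeclareMathOperator{\hhh}{H}
\DeclareMathOperator{\dt}{DT}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Relative BPS state counts and the Heisenberg group]
{Integrality of relative BPS state counts via the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
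Van Garrel-Wong-Zaimi showed in \cite{GWZ} that the relative BPS state counts
of a Del Pezzo surface are integers exactly when its local BPS state counts,
multiplied by the anticanonical degree, are integers. We give a short proof by
linear algebra. After averaging over $(\Z/d\Z)^2$, the coefficients relating
the two sets of invariants become, up to sign, dimensions of spaces of
polynomials invariant under a finite Heisenberg group. The proof uses no
congruences between binomial coefficients, no M\"obius inversion and no
distinction of parities.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Local BPS state counts}

Throughout, $S$ is a Del Pezzo surface, $E\subset S$ is a smooth anticanonical
curve and $\beta\in\hhh_2(S,\Z)$ is a non-zero primitive effective class. Since
$E$ is ample, $w:=E\cdot\beta$ is a positive integer. The total space $K_S$ of
the canonical bundle is a Calabi-Yau threefold, and we write
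$I_{K_S}(d\beta)\in\Q$ for its genus $0$ Gromov-Witten invariant in class
$d\beta$. The $k$-fold covers of a rigid rational curve enter these invariants
with weight $1/k^3$. Discounting them leads to the following numbers.

\begin{defn}
(Gopakumar-Vafa; see Bryan-Pandharipande in \cite{BP}). The \emph{local BPS
state counts} are the numbers $n_{d\beta}\in\Q$ determined by
\begin{equation}\label{eq:local}
\sum_{l\geq1}I_{K_S}(l\beta)\,q^l
=\sum_{d\geq1}n_{d\beta}\sum_{k\geq1}\frac{1}{k^3}\,q^{dk}.
\end{equation}
\end{defn}

\begin{conjecture}\label{conj:GV}
(Gopakumar-Vafa; see \cite{BP}). Every $n_{d\beta}$ is an integer.
\end{conjecture}

For toric $S$, this is a theorem of Peng in \cite{Peng} and of Konishi in
\cite{Konishi}.

\subsection{Relative BPS state counts}

On the relative side, $N_S[dw]\in\Q$ is the genus $0$ Gromov-Witten invariant
of the pair $(S,E)$ which virtually counts curves of class $d\beta$ having a
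single contact with $E$, necessarily of order $dw$. The weights of multiple
covers in this setting were found by Gross-Pandharipande-Siebert in
\cite[proposition 6.1]{GPS}.

\begin{defn}
(See \cite[\S6.3]{GPS}). The \emph{relative BPS state counts} are the numbers
$n_S[dw]\in\Q$ determined by\footnote{Here
$\binom{x}{j}=x(x-1)\cdots(x-j+1)/j!$. In particular, for $dw=1$ the binomial
coefficient is $\binom{-1}{k-1}=(-1)^{k-1}$.}
\begin{equation}\label{eq:relative}
\sum_{l\geq1}N_S[lw]\,q^l
=\sum_{d\geq1}n_S[dw]\sum_{k\geq1}\frac{1}{k^2}\binom{k(dw-1)-1}{k-1}\,q^{dk}.
\end{equation}
\end{defn}

\begin{conjecture}\label{conj:GPS}
(See \cite[conjecture 6.2]{GPS}). Every $n_S[dw]$ is an integer.
\end{conjecture}

\subsection{Main result}

The two geometries are linked by the following formula.

\begin{thm}\label{thm:loglocal}
(Gathmann in \cite{Gathmann} for $\ptwo$; van Garrel-Graber-Ruddat in
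\cite{GGR} in general). For every $l\geq1$,
\begin{equation}\label{eq:loglocal}
N_S[lw]=(-1)^{lw+1}\,lw\,I_{K_S}(l\beta).
\end{equation}
\end{thm}

Our purpose is to give a simpler proof of the main theorem of \cite{GWZ}. It
takes \eqref{eq:loglocal} as a hypothesis on arbitrary sequences, so that no
geometry enters its proof.

\begin{thm}\label{thm:main}
(Van Garrel-Wong-Zaimi, \cite[theorem 8]{GWZ}). Let $\{N_S[lw]\}_{l\geq1}$ and
$\{I_{K_S}(l\beta)\}_{l\geq1}$ be any sequences of rational numbers satisfying
\eqref{eq:loglocal} for all $l\geq1$, and let $n_{d\beta}$ and $n_S[dw]$ be
given by \eqref{eq:local} and \eqref{eq:relative}. Then
\[
n_S[dw]\in\Z\ \text{ for all }d\geq1
\quad\Longleftrightarrow\quad
dw\,n_{d\beta}\in\Z\ \text{ for all }d\geq1.
\]
\end{thm}

As in \cite{GWZ}, theorem \ref{thm:loglocal} and the result of Peng and Konishi
then give:

\begin{cor}
If conjecture \ref{conj:GV} is true for $K_S$, then conjecture \ref{conj:GPS}
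is true for $(S,E)$. In particular, the latter is true when $S$ is toric.
\end{cor}

The proof of theorem \ref{thm:main} below is self-contained. Its only source of
integrality is that the trace of a projection is the dimension of its image.

\subsection{Relationship to earlier proofs and to Donaldson-Thomas invariants}

In \cite{GWZ}, the relation between the two sets of BPS state counts is solved
by M\"obius inversion. The entries of the resulting matrix $C$ are
$C_{st}=\dt^{(tw-1)}_{s/t}$ for $t|s$, where
\begin{equation}\label{eq:DT}
\dt^{(m)}_k=\frac{1}{k^2}\sum_{l|k}\mu(k/l)\,(-1)^{(m-1)(k-l)}\binom{ml-1}{l-1}
\end{equation}
is, for $m\geq1$, Reineke's formula for the Donaldson-Thomas invariants of the
$m$-loop quiver. The sum is then shown to be divisible by $k^2$ one prime at a
time. This takes a congruence for binomial coefficients quoted from
\cite{Peng}, and a second one, modulo $4$, for $k\equiv2\bmod4$. The arguments
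of Reineke in \cite{Reineke1}, of Luo-Zhu in \cite{LZ} and, for $m=3$, of
Basor-Conrey-Morrison in \cite{BCM} also go prime by prime. So does the related
work of Schwarz-Vologodsky-Walcher in \cite{SVW} on framing.

The integrality of \eqref{eq:DT} has structural proofs as well. It is a special
case of Efimov's theorem in \cite{Efimov} on cohomological Hall algebras.
Reineke in \cite[\S6]{Reineke2} obtains it from weighted cyclic classes of
integer sequences. Konvalinka-Reineke-Tewari in \cite{KRT} identify
\eqref{eq:DT} with a number of orbits of break divisors, using von Sterneck's
formula and an evaluation of Ramanujan sums. Both of these combinatorial proofs
treat separately the case where $m$ is even and $k\equiv2\bmod4$.

We average the relation instead of solving it, and so never meet the sums
\eqref{eq:DT}. The denominator $k^2$ appears as the order of a group. The sign,
which is tied to the exceptional case above, appears as a determinant.

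\subsection{Relationship to Oprea's work on Verlinde bundles}

The representation that we use is not new. Symmetric powers of the
Schr\"odinger representation of the finite Heisenberg group were analyzed by
Oprea in \cite{Oprea}, in order to split the Verlinde bundles on an elliptic
curve. Lemma \ref{lem:trace} below is a version, normalized by the determinant,
of the character calculation made there, and we prove it in full. The
corresponding count of invariants for a cyclic group can be found in
Elashvili-Jibladze \cite{EJ}. Moreover, the sequences of \cite[\S6]{Reineke2}
are the exponents of the monomials in our space $W$. Reineke's cyclic shift and
weight correspond to our operators $X$ and $Z$, and he evaluates the same
generating function at roots of unity. What we add is the averaged relation of
lemma \ref{lem:relation}, and the observation that its coefficients count
Heisenberg invariants. We are not aware of an earlier proof of theorem
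\ref{thm:main} along these lines.

\subsection{Outline}

Section \ref{sec:comb} derives a triangular system of equations between the
local and the relative BPS state counts. Section \ref{sec:int} shows that its
coefficients are integers, and concludes.

\section{Combinatorics}\label{sec:comb}

We work under the hypotheses of theorem \ref{thm:main}.

\begin{notation*}
For integers $r\geq-1$ and $k\geq1$, put
\[
u_r(k):=(-1)^{rk}\binom{k(r+1)-1}{k-1},
\qquad
h_r(k):=\frac{1}{k^2}\sum_{a,b=1}^{k}u_r\bigl(\gcd(a,b,k)\bigr).
\]
\end{notation*}

\begin{lem}\label{lem:relation}
For every $d\geq1$,
\begin{equation}\label{eq:relation}
\sum_{t|d}h_{tw-2}(d/t)\,n_S[tw]=-\sum_{t|d}tw\,n_{t\beta}.
\end{equation}
\end{lem}

\begin{proof}
Insert the coefficients of $q^l$ in \eqref{eq:local} and \eqref{eq:relative}
into \eqref{eq:loglocal}, and multiply by $(-1)^{lw}\,l^2$. Since
$(-1)^{lw}=(-1)^{(tw-2)l/t}$ for $t|l$, the result is
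\[
\sum_{t|l}t^2\,u_{tw-2}(l/t)\,n_S[tw]=-\sum_{t|l}t^2\cdot tw\,n_{t\beta}.
\]
Take $l=\gcd(a,b,d)$ and average over the $d^2$ pairs with $1\leq a,b\leq d$. A
divisor $t$ of $d$ divides $l$ exactly when $(a,b)=(ta',tb')$ with
$1\leq a',b'\leq d/t$, and then $l/t=\gcd(a',b',d/t)$. So on the left,
$n_S[tw]$ acquires the coefficient $h_{tw-2}(d/t)$. On the right,
$-tw\,n_{t\beta}$ acquires the coefficient $t^2(d/t)^2/d^2=1$.
\end{proof}

\section{Integrality}\label{sec:int}

Fix $r\geq0$ and $k\geq1$, and let $\zeta\in\IC$ be a primitive $k$-th root of
unity. Let $V$ be the complex vector space with basis $x_j$, $j\in\Z/k\Z$, and
define $X,Z\in\GL(V)$ by
\[
Xx_j=x_{j+1},\qquad Zx_j=\zeta^jx_j.
\]
They satisfy the Heisenberg relations $X^k=Z^k=1$ and $ZX=\zeta XZ$. Let
$\GL(V)$ act on the space $W:=\Sym^{rk}V$ of forms of degree $rk$ in the $x_j$
by
\[
\rho(g):=\det(g)^{-r}\,\Sym^{rk}(g).
\]
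A scalar $\lambda$ acts as $\lambda^{-rk}\lambda^{rk}=1$. Hence
$(a,b)\mapsto\rho(X^aZ^b)$ is a representation of the group $G:=(\Z/k\Z)^2$.

\begin{lem}\label{lem:trace}
(Cf.\ Oprea in \cite{Oprea}). If $l=\gcd(a,b,k)$, then
\[
\tr\rho(X^aZ^b)=(-1)^{rk}\,u_r(l).
\]
\end{lem}

\begin{proof}
Put $e=k/l$. The operator $(X^aZ^b)^e$ is a scalar multiple of
$X^{ae}Z^{be}=1$. We may thus replace $X^aZ^b$ by a scalar multiple $g$ with
$g^e=1$, which does not change its image under $\rho$.

We have $ZgZ^{-1}=\zeta^ag$ and $X^{-1}gX=\zeta^bg$. As $l$ is an integer
combination of $a$, $b$ and $k$, it follows that $g$ is conjugate to
$\zeta^lg$. But $\zeta^l$ is a primitive $e$-th root of unity. So all $e$-th
roots of unity occur as eigenvalues of $g$ with the same multiplicity, which
must be $l$. In other words,
\[
\det(1-zg)=(1-z^e)^l.
\]
The coefficients of $z^k$ give $\det(g)=(-1)^{k-l}$. The trace of
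$\Sym^{rk}(g)$ is the sum of all monomials of degree $rk$ in the $k$
eigenvalues of $g$. This is the coefficient of $z^{rk}=(z^e)^{rl}$ in
$\det(1-zg)^{-1}=(1-z^e)^{-l}$, namely $\binom{rl+l-1}{l-1}$. Multiplying by
$\det(g)^{-r}=(-1)^{r(k-l)}$ gives the claim.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
The average of the $k^2$ operators $\rho(X^aZ^b)$ is a projection of $W$ onto
the subspace $W^G$ of invariants. Taking its trace, lemma \ref{lem:trace} gives
\[
h_r(k)=(-1)^{rk}\dim W^G\in\Z\qquad\text{for }r\geq0.
\]
For $r=-1$, the function $u_{-1}$ is constant equal to $-1$, and so is
$h_{-1}$. Thus all coefficients in \eqref{eq:relation} are integers. The terms
with $t=d$ are $(-1)^{dw}\,n_S[dw]$ on the left and $-dw\,n_{d\beta}$ on the
right. By induction on $d$, if either of the sequences $\{n_S[dw]\}$ and
$\{dw\,n_{d\beta}\}$ consists of integers, then so does the other.
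\end{proof}

\begin{example*}
For $\ptwo$ we have $w=3$ and $(n_\beta,n_{2\beta},n_{3\beta})=(3,-6,27)$, while
the relative counts are $9$, $27$, $234$. For $r=1$ and $k=3$, the space $W^G$
is spanned by $x_0^3+x_1^3+x_2^3$ and $x_0x_1x_2$, the generators of the Hesse
pencil. So $h_1(3)=-2$, and for $d=3$ equation \eqref{eq:relation} reads
$-2\cdot9-234=-(3\cdot3+9\cdot27)$.
\end{example*}

\begin{remark*}
Although this is not needed above, lemma \ref{lem:trace} also recovers the
entries of the matrix $C$ of \cite{GWZ}. Consider the character
$\chi(a,b)=\zeta^a$ of $G$. For $e|k$, the sum of $\chi^{-1}$ over the
$e$-torsion of $G$ is $1$ if $e=1$ and $0$ otherwise. Its sum over the elements
of exact order $e$, which are those with $\gcd(a,b,k)=k/e$, is therefore
$\mu(e)$. Hence the multiplicity of $\chi$ in $W$ is
\[
\frac{1}{k^2}\sum_{l|k}\mu(k/l)\,(-1)^{rk}\,u_r(l)=\dt_k^{(r+1)}.
\]
This reproves Reineke's result that the numbers \eqref{eq:DT} are non-negative
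integers for $m\geq1$.
\end{remark*}

\begin{thebibliography}{GWZ13}

\bibitem[BCM17]{BCM}
E.~Basor, B.~Conrey and K.~E. Morrison, \emph{Knots and ones},
arXiv:1703.00990.

\bibitem[BP01]{BP}
J.~Bryan and R.~Pandharipande, \emph{BPS states of curves in Calabi-Yau
3-folds}, Geom. Topol. \textbf{5} (2001).

\bibitem[Efi12]{Efimov}
A.~I. Efimov, \emph{Cohomological Hall algebra of a symmetric quiver},
Compos. Math. \textbf{148} (2012).

\bibitem[EJ98]{EJ}
A.~Elashvili and M.~Jibladze, \emph{Hermite reciprocity for the regular
representations of cyclic groups}, Indag. Math. (N.S.) \textbf{9} (1998).

\bibitem[GGR19]{GGR}
M.~van Garrel, T.~Graber and H.~Ruddat, \emph{Local Gromov-Witten invariants
are log invariants}, Adv. Math. \textbf{350} (2019).

\bibitem[GWZ13]{GWZ}
M.~van Garrel, T.~W.~H. Wong and G.~Zaimi, \emph{Integrality of relative BPS
state counts of toric Del Pezzo surfaces}, Commun. Number Theory Phys.
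\textbf{7} (2013), arXiv:1312.4112.

\bibitem[Gat03]{Gathmann}
A.~Gathmann, \emph{Relative Gromov-Witten invariants and the mirror formula},
Math. Ann. \textbf{325} (2003).

\bibitem[GPS10]{GPS}
M.~Gross, R.~Pandharipande and B.~Siebert, \emph{The tropical vertex},
Duke Math. J. \textbf{153} (2010).

\bibitem[Kon06]{Konishi}
Y.~Konishi, \emph{Integrality of Gopakumar-Vafa invariants of toric Calabi-Yau
threefolds}, Publ. Res. Inst. Math. Sci. \textbf{42} (2006),
arXiv:math/0504188.

\bibitem[KRT21]{KRT}
M.~Konvalinka, M.~Reineke and V.~Tewari, \emph{Divisors on complete multigraphs
and Donaldson-Thomas invariants of loop quivers}, arXiv:2111.07071.

\bibitem[LZ16]{LZ}
W.~Luo and S.~Zhu, \emph{Integrality structures in topological strings I:
framed unknot}, arXiv:1611.06506.

\bibitem[Opr10]{Oprea}
D.~Oprea, \emph{A note on the Verlinde bundles on elliptic curves},
Trans. Amer. Math. Soc. \textbf{362} (2010), arXiv:0709.0023.

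\bibitem[Pen07]{Peng}
P.~Peng, \emph{A simple proof of Gopakumar-Vafa conjecture for local toric
Calabi-Yau manifolds}, Comm. Math. Phys. \textbf{276} (2007),
arXiv:math/0410540.

\bibitem[Rei11]{Reineke1}
M.~Reineke, \emph{Cohomology of quiver moduli, functional equations, and
integrality of Donaldson-Thomas type invariants}, Compos. Math. \textbf{147}
(2011), arXiv:0903.0261.

\bibitem[Rei12]{Reineke2}
M.~Reineke, \emph{Degenerate cohomological Hall algebra and quantized
Donaldson-Thomas invariants for $m$-loop quivers}, Doc. Math. \textbf{17}
(2012), arXiv:1102.3978.

\bibitem[SVW13]{SVW}
A.~Schwarz, V.~Vologodsky and J.~Walcher, \emph{Framing the di-logarithm (over
$\Z$)}, arXiv:1306.4298.

\end{thebibliography}

\end{document}
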